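\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{note}[lemma]{Note}
\numberwithin{equation}{section}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\vac}{{\bf 1}}
\newcommand{\Sym}{{\rm S}}
\newcommand{\Orth}{{\rm O}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\sd}{{\,:\,}}
\newcommand{\form}[2]{\langle #1,#2\rangle}

\begin{document}
\title{\Large A Short Proof of the Classification of 3-transposition Groups\\
Realized by Ising Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Matsuo's list of the 3-transposition groups generated by Miyamoto's $\sigma$-involutions on a positive-definite vertex operator algebra is derived by an elementary argument. No classification theorem for 3-transposition groups, transvection groups or Fischer spaces is assumed, and the spectra of the diagrams are not computed.
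\end{abstract}

\section*{Introduction}

Let $G$ be a finite group generated by a set $D$ of involutions that is closed under conjugation. One calls $(G,D)$ a 3-transposition group if no product of two members of $D$ has order greater than $3$. In a direct product of such groups, $D$ is the union of the sets coming from the factors. The subject goes back to Fischer \cite{Fi}. The centerfree groups were classified by Cuypers and Hall \cite{CH}, and those of symplectic type earlier by Hall \cite{Ha1}, \cite{Ha2}.

These groups enter the theory of vertex operator algebras (VOAs) through the work of Miyamoto \cite{Mi}. If $V$ is a VOA with $\dim V_0=1$ and $V_1=0$, then each Ising vector $e$ of $\sigma$-type gives an automorphism $\sigma_e$, and these automorphisms generate a 3-transposition group. After Kitazume and Miyamoto \cite{KM} had studied code VOAs, Matsuo \cite[Theorem 4.3.1]{Ma} determined the groups that arise when $V$ is positive-definite and generated by such vectors. These $(1/2,1/2)$-realizable groups are exactly the finite direct products of the groups
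\begin{equation}\tag{L}\label{list}
\begin{gathered}
\Sym_n\ (n\geq3),\qquad F\sd\Sym_n,\quad F^2\sd\Sym_n\ (n\geq4),\\
\Orth^-_6(2),\quad \Sp_6(2),\quad \Orth^+_8(2),\quad
2^6\sd\Orth^-_6(2),\quad 2^6\sd\Sp_6(2),\quad 2^8\sd\Orth^+_8(2),\\
\Orth^-_8(2),\quad \Sp_8(2),\quad \Orth^+_{10}(2).
\end{gathered}
\end{equation}
Here $D$ is the class containing the transpositions or the transvections, and the extensions are split extensions by natural modules. The natural module $F$ of $\Sym_n$ is the even-weight subspace of $\FF_2^n$ modulo its radical.

Matsuo first shows that the group is of symplectic type, using Fischer's description of the planes and the unitarity theorem of Friedan, Qiu and Shenker \cite{FQS} at central charge $7/10$. He then invokes Hall's classification and computes the least eigenvalue of every diagram in it from the rank 3 parameters. For existence he uses the lattice VOAs studied in \cite{DLMN}, together with \cite{Gr} for $\Orth^+_{10}(2)$ and \cite{KM} for $\Sp_8(2)$. The later treatments known to us also rest on a classification of 3-transposition groups. Hall and Shpectorov \cite{HS} compute the spectra of all the diagrams provided by \cite{CH}. Jiang, Lam and Yamauchi \cite{JLY1}, \cite{JLY2} remove the positivity assumption and classify the VOAs, using Hall's theorem and Matsuo's computation.

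\vskip2ex

The purpose of this paper is to prove Matsuo's theorem directly (Theorem \ref{main}). From VOA theory we quote only the existence of Miyamoto's involutions (Sect.~\ref{ising}) and the description of $V^+_{\sqrt2R}$ in degree two (Sect.~\ref{roots}). From group theory we quote only textbook facts on Weyl groups and forms over $\FF_2$ (Sect.~\ref{spaces}).

Positivity gives two properties of the graph formed by the Ising vectors: a point has $0$ or $2$ neighbors on each line, and there is no induced complete bipartite graph $K_{9,9}$. The first property maps the graph to a symplectic space over $\FF_2$. Three short arguments then take the place of Hall's classification. If the image contains the diagram $E_6$, we determine it by splitting off the span of that diagram. If not, we determine it from a longest induced path. The fibers are described by lifting the action of a Weyl group. The second property cuts the outcome down to (\ref{list}). Finally, this half of the theorem is itself used to realize $\Orth^+_{10}(2)$, and the two other large groups follow from that case.

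Several ideas are retained from \cite{Ma}: the idempotent of central charge $7/10$, the use of the Gram matrix, and the way of controlling the Griess algebra of a subVOA. The statements of Sect.~2 are known, and only their proofs are our concern. Further attributions are given in the Notes.

\section{Griess Algebra and Ising Vectors}

In this section we fix the setting and obtain the two properties of the graph mentioned above.

\subsection{Realizable groups}\label{ising}

We consider VOAs $V$ subject to the following conditions.
\begin{description}
\item[\rm(I)] $V$ has a real form on which the invariant bilinear form, normalized by $(\vac|\vac)=1$, is positive-definite.
\item[\rm(II)] $V=\bigoplus_{n\geq0}V_n$, where $V_0$ is spanned by $\vac$ and $V_1=0$.
\end{description}
We work in the real form throughout and denote it again by $V$. The Griess algebra is $B=V_2$ with the commutative product $x\cdot y=x_{(1)}y$. Its unity is half the conformal vector $\omega$. For $x,y\in B$ we have $x_{(3)}y=(x|y)\vac$, and the adjoint of $x_{(n)}$ is $x_{(2-n)}$.

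As in \cite{Ma}, a vector $e\in B$ with $e\cdot e=2e$ is called an {\it idempotent}. The operators $L_n=e_{(n+1)}$ then satisfy the Virasoro relations with central charge $2(e|e)$, and every $v\in B$ orthogonal to $e$ is killed by $L_n$ for $n>0$. If $p$ and $e$ are idempotents with $p\cdot e=2e$, then $p-e$ is an idempotent orthogonal to $e$, and its central charge is the difference of the two.

An {\it Ising vector} is an idempotent $e$ of central charge $1/2$. We use the following result of \cite{DMZ} and \cite{Mi}. Under the Virasoro algebra of $e$, the space $V$ is a direct sum of irreducible modules $L(1/2,h)$ with $h\in\{0,1/2,1/16\}$. The map $\tau_e$ which negates the summands with $h=1/16$ and fixes the others is an automorphism of $V$. If $\tau_e=1$, then $e$ is said to be {\it of $\sigma$-type}, and the map $\sigma_e$ which negates the summands with $h=1/2$ and fixes the others is an automorphism.

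Writing $B^e(h)$ for the $h$-eigenspace of $e$ on $B$, we thus have
\[
B=\RR e\oplus B^e(0)\oplus B^e(1/2)\oplus B^e(1/16).
\]
The map $\sigma_e$ is an isometry, and $g\sigma_eg^{-1}=\sigma_{ge}$ for every automorphism $g$. Since $\tau_e$ is an automorphism, we have a criterion:
\begin{description}
\item[\rm($*$)] If $V$ is generated by $B$, then an Ising vector is of $\sigma$-type if and only if $1/16$ is not among its eigenvalues on $B$.
\end{description}

Let $E$ be a set of Ising vectors of $\sigma$-type such that $\sigma_e(E)=E$ for all $e\in E$. The last condition concerns the pair $(V,E)$.
\begin{description}
\item[\rm(III)] $E$ spans $B$, and $B$ generates $V$.
\end{description}
A 3-transposition group is {\it $(1/2,1/2)$-realizable}, or simply {\it realizable}, if for some pair $(V,E)$ satisfying (I)--(III) it is isomorphic to $(\langle D\rangle,D)$, where $D=\{\sigma_e\mid e\in E\}\setminus\{1\}$.

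\begin{note}\label{convention}
In \cite[Sect.~2.3]{Ma}, $E$ is introduced as the set of all such vectors. The realizations in \cite[Sect.~4]{Ma}, however, use stable subsets as we do: one VOA serves for both $2^8\sd\Orth^+_8(2)$ and $\Orth^+_{10}(2)$. This is the convention under which (\ref{list}) is the correct list. The other convention is treated in Sect.~\ref{full}.
\end{note}

\subsection{Pairs of Ising vectors}

Let $(V,E)$ satisfy (I)--(III). The first lemma is due to Miyamoto \cite{Mi}. We include the computation, which follows \cite[Sect.~2.2]{Ma}.

\begin{lemma}\label{pair}
For distinct $e,f\in E$, either $(e|f)=0$ and $e\cdot f=0$, or
\[
(e|f)=\tfrac1{32},\qquad \sigma_ef=\sigma_fe,\qquad e\cdot f=\tfrac14(e+f-\sigma_ef).
\]
\end{lemma}
\begin{proof}
Put $\lambda=4(e|f)$ and let $u$ be the component of $f$ in $B^e(1/2)$. Then $e\cdot f=2\lambda e+u/2$ and $\sigma_ef=f-2u$. Hence $e\cdot(e\cdot f)=3\lambda e+\frac12e\cdot f$, and by symmetry
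\[
f\cdot(e\cdot f)=3\lambda f+\tfrac12e\cdot f.
\]
We compare the parts negated by $\sigma_e$. From $f\cdot f=2f$ we get $(f-u)\cdot u=u$. The displayed equation then gives $(\lambda+\frac12)u=(3\lambda+\frac14)u$. If $\lambda\neq1/8$, then $u=0$, so $e\cdot f=2\lambda e$. Likewise $e\cdot f=2\lambda f$, whence $\lambda=0$. If $\lambda=1/8$, then $\sigma_ef=e+f-4e\cdot f$, which is symmetric in $e$ and $f$.
\end{proof}

In the second case we call $e$ and $f$ {\it adjacent}, write $e\sim f$ and $e\circ f=\sigma_ef$, and call $\{e,f,e\circ f\}$ a {\it line}. The three points of a line are mutually adjacent, and the involution of each exchanges the other two. If $e\not\sim f$, which includes the case $e=f$, then $\sigma_ef=f$. The set $E$ is finite, since it lies on a sphere in $B$ and its mutual distances are bounded below.

A subset is {\it closed} if it contains the line through any two of its adjacent points. Let $X\subset E$ be closed and connected, with $\nu$ points. Its involutions generate a group transitive on $X$, so $X$ is a regular graph, say of valency $k$. Summing over the lines through $f\in X$ gives $\sum_{e\in X}e\cdot f=(2+k/4)f$. Therefore the vector
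\begin{equation}\label{omega}
\omega_X=\frac8{8+k}\sum_{e\in X}e
\quad\mbox{is an idempotent of central charge}\quad \frac{4\nu}{8+k},
\end{equation}
and $\omega_X\cdot f=2f$ for all $f\in X$.

\subsection{Two consequences of positivity}

\begin{lemma}\label{sign}
Let $\{a,b,c\}$ be a line. If $v\in B$ is negated by $\sigma_a$, $\sigma_b$ and $\sigma_c$, then $v=0$.
\end{lemma}
\begin{proof}
By (\ref{omega}), $\xi=\frac45(a+b+c)-a$ is an idempotent of central charge $\frac65-\frac12=\frac7{10}$. Since $a\cdot v=b\cdot v=c\cdot v=v/2$, we have $\xi\cdot v=hv$ with $h=\frac7{10}$. In particular $(\xi|v)=0$. Put $L_n=\xi_{(n+1)}$ and
\[
u=\bigl(L_{-1}^3-2(h+1)L_{-2}L_{-1}+h(h+1)L_{-3}\bigr)v.
\]
The Virasoro relations give $L_1u=0$, $L_2u=-pL_{-1}v$ and $L_3u=2hp\,v$, where
\[
p=3h^2-7h+2+\tfrac7{10}(h+1)=-\tfrac6{25}.
\]
Hence $(u|u)=2h(h+1)(h+2)\,p\,(v|v)$, and (I) forces $v=0$.
\end{proof}

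\begin{prop}\label{even}
Every $w\in E$ is adjacent to exactly $0$ or $2$ points of each line.
\end{prop}
\begin{proof}
Let $\{a,b,c\}$ be a line. As $\sigma_a\sigma_b\sigma_a=\sigma_c=\sigma_b\sigma_a\sigma_b$, the group $\Sym_3$ acts on $B$ with transpositions $\sigma_a,\sigma_b,\sigma_c$. By Lemma \ref{sign}, $\sum_{g\in\Sym_3}{\rm sgn}(g)\,gw=0$. With $\rho=\sigma_a\sigma_b$, this reads
\[
w+\rho w+\rho^2w=\sigma_aw+\sigma_bw+\sigma_cw.
\]
The inner product of the left side with $w$ is at least $1/4$. If $w$ were adjacent to all of $a,b,c$, that of the right side would be $3/32$. So $\sigma_w$ fixes a point of the line. If it fixes two, it also fixes the third.
\end{proof}

\begin{prop}\label{bipartite}
If $E$ contains the complete bipartite graph $K_{r,r}$ as an induced subgraph, then $r\leq8$.
\end{prop}
\begin{proof}
The sum of one part minus the sum of the other has squared norm $2r/4-2r^2/32=r(8-r)/16$.
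\end{proof}

\begin{note}
The obstruction at central charge and weight $7/10$ was found by Matsuo \cite[Proposition 3.3.8]{Ma} in the affine plane of order $3$. The vector $u$ is the familiar one behind the level three factor of the Kac determinant. Antisymmetrizing $w$ makes it unnecessary to know the planes.
\end{note}

\section{Fischer Spaces of Symplectic Type}

This section is purely combinatorial. It supplies what we need in place of Hall's classification.

\subsection{Spaces and their reduction}\label{spaces}

By a {\it space} we mean a finite graph $X$ with an automorphism $\sigma_x$ for each point $x$, such that the following hold.
\begin{description}
\item[\rm(S1)] $\sigma_xy=y$ if $x\not\sim y$, and $\sigma_xy=\sigma_yx$ if $x\sim y$. The latter point is written $x\circ y$.
\item[\rm(S2)] $\sigma_x^2=1$ and $\sigma_x\sigma_y\sigma_x=\sigma_{\sigma_xy}$.
\item[\rm(S3)] Every point is adjacent to $0$ or $2$ points of each line $\{x,y,x\circ y\}$.
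\end{description}
Such objects are usually called Fischer spaces of symplectic type. By Sect.~1, $E$ is a space. We put $G(X)=\langle\sigma_x\mid x\in X\rangle$. By (S1) and (S2), $(\sigma_x\sigma_y)^3=1$ if $x\sim y$, and $(\sigma_x\sigma_y)^2=1$ otherwise.

The nonzero vectors of an $\FF_2$-space with an alternating form make up a space: $x\sim y$ means $\form xy=1$, and $\sigma_x$ is the transvection $y\mapsto y+\form xyx$. For a nondegenerate form in dimension $2n$ we call this space $N_{2n}$. If $q$ is a quadratic form of type $\pm$ whose bilinear form is the given one, the closed subset $q^{-1}(1)$ is denoted by $N^\pm_{2n}$.

The letter $R$ will denote an irreducible simply-laced root system of rank at least $2$, with root lattice $Q$ and Weyl group $W(R)$. The set $X(R)=R/\{\pm1\}$ is a closed subset of $Q/2Q$, and its involutions are induced by the reflections. Besides Witt's extension theorem, we use the following classical facts; see \cite{Ta}, \cite[Ch.~VI, \S4, Exercises]{Bo} and \cite[1.9, 1.12]{Hu} respectively.
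\begin{itemize}
\item For $n\geq3$, $G(N_{2n})$ and $G(N^\pm_{2n})$ are the full isometry groups $\Sp_{2n}(2)$ and $\Orth^\pm_{2n}(2)$.
\item Passing to $Q/2Q$ modulo its radical identifies $X(E_6)$, $X(E_7)$, $X(E_8)$ with $N^-_6$, $N_6$, $N^+_8$.
\item $W(R)$ is presented by the Coxeter relations, and the stabilizer of a vector is generated by the reflections fixing it.
\end{itemize}

For a space $Y$ and an elementary abelian group $M=2^m$, we make $M\times Y$ into a space by
\[
(u,x)\sim(v,y)\iff x\sim y,\qquad (u,x)\circ(v,y)=(u+v,x\circ y).
\]
Labeling the roots $\varepsilon_i-\varepsilon_j$ by $0$ and the roots $\varepsilon_i+\varepsilon_j$ by $1$, we see that
\begin{equation}\label{Dn}
X(D_n)\simeq2\times X(A_{n-1})\qquad(n\geq3,\ D_3=A_3).
\end{equation}

Now let $X$ be a connected space with more than one point. Its adjacency matrix defines an alternating form on the $\FF_2$-space with basis $X$. Let $F$ be the quotient by the radical and let $\pi:X\to F$ be the natural map. Then $x\sim y$ if and only if $\form{\pi x}{\pi y}=1$, and (S3) says that $\pi(x\circ y)=\pi x+\pi y$. So $Y=\pi(X)$ is a closed connected set of nonzero vectors which spans the nondegenerate space $F$. We call $Y$ the {\it reduction} of $X$. All fibers of $X\to Y$ have the same size, because $G(X)$ permutes them transitively. We keep this notation for the rest of the section.

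\subsection{Determination of the reduction}

\begin{prop}\label{withE6}
If $Y$ contains the Dynkin diagram $E_6$ as an induced subgraph, then $Y$ is $N_{2n}$ or $N^-_{2n}$ with $n\geq3$, or $N^+_{2n}$ with $n\geq4$.
\end{prop}
\begin{proof}
The Cartan matrix of $E_6$ has odd determinant. Hence the six points span a nondegenerate subspace $U\simeq Q/2Q$, and $F=U\oplus Z$ with $Z=U^\perp$. Their transvections preserve $Y$, fix $Z$ pointwise, and generate the orthogonal group of a form $q_0$ of minus type on $U$. This group is transitive on the nonzero vectors with a given value of $q_0$. So in the definition
\[
H=\{(z,\varepsilon)\in Z\times\FF_2\mid u+z\in Y\mbox{ for some nonzero }u\in U\mbox{ with }q_0(u)=1+\varepsilon\}
\]
we may replace ``some'' by ``every''.

The values $q_0(u)$, $q_0(u')$ and $\form u{u'}$ can be prescribed arbitrarily for distinct nonzero $u,u'\in U$. Indeed, $U$ contains two mutually orthogonal hyperbolic pairs $a,b$ and $a',b'$ of singular vectors, and $u=a+\alpha b$, $u'=a'+\beta b'+\gamma b$ give the values $\alpha,\beta,\gamma$. Given $(z,\varepsilon),(z',\varepsilon')\in H$, prescribe the values $1+\varepsilon$, $1+\varepsilon'$ and $1+\form z{z'}$. Then $u+z$ and $u'+z'$ are adjacent points of $Y$. Their sum lies in $Y$, so that
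\begin{equation}\label{add}
(z+z',\ \varepsilon+\varepsilon'+\form z{z'})\in H.
\end{equation}

In particular the projection $Z_0$ of $H$ to $Z$ is a linear subspace. Suppose that $u+z\in Y$ is adjacent to a point whose $Z$-component $z'$ lies in $Z_0$. If $u\neq0$, then $z\in Z_0$ by definition. If $u=0$, then $\form z{z'}=1$. Adding $z$ to a point $u'+z'\in Y$ with $u'\neq0$, we get $z+z'\in Z_0$, and again $z\in Z_0$. Since $Y$ is connected and spans $F$, it follows that $Z_0=Z$.

If $(0,1)\in H$, then $H=Z\times\FF_2$ by (\ref{add}), and we put $Y'=F\setminus\{0\}$. Otherwise (\ref{add}) shows that $H$ is the graph of a quadratic form $q_1$ on $Z$ with bilinear form $\form{\ }{\ }$, and we put $Y'=\{u+z\mid q_0(u)+q_1(z)=1\}$. In both cases $Y$ and $Y'$ are closed and agree outside $Z$. For nonzero $z\in Z$ there is $y\in Y\setminus Z$ with $\form yz=1$, because $Z_0=Z$ is nondegenerate. The transvection $\sigma_y$ preserves both $Y$ and $Y'$ and moves $z$ out of $Z$. Hence $Y=Y'$. Plus type requires $Z\neq0$.
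\end{proof}

\begin{prop}\label{withoutE6}
If $Y$ contains no induced $E_6$, then $Y\simeq X(A_{n-1})$ with $n=3$ or $n\geq5$, and $F$ is the natural module of $\Sym_n$.
\end{prop}
\begin{proof}
Let $x_1,\ldots,x_{n-1}$ be a longest induced path. If $n=3$, the graph $Y$ is complete, so it is a single line by (S3). Let $n\geq4$.

The group $\Sym_n$ acts on $F$ and $Y$, with $(i\ i{+}1)$ acting as $\sigma_{x_i}$. It permutes the vectors $t_{ij}=t_{ji}=x_i+\cdots+x_{j-1}$ $(i<j)$ through their indices, so these form a subset $T$ of $Y$. For $y\in Y$ define $S(y)\subset\{1,\ldots,n\}$, up to complement, by requiring that $y\sim x_i$ exactly when $S(y)$ separates $i$ from $i+1$. By linearity, $y\sim t_{ij}$ exactly when $S(y)$ separates $i$ from $j$. The map $S$ is $\Sym_n$-equivariant and takes sums to symmetric differences, and $S(t_{ij})=\{i,j\}$.

If $|S(y)|=s$ with $0<s<n$, then some image of $y$ under $\Sym_n$ has the set $\{1,\ldots,s\}$, so its only neighbor on the path is $x_s$. For $s=1$ or $n-1$ this point prolongs the path. For $3\leq s\leq n-3$ it forms an $E_6$ with $x_{s-2},\ldots,x_{s+2}$. (In these cases it is not on the path, since each neighbor of $x_s$ on the path has two neighbors there.) Therefore
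\begin{equation}\label{sizes}
|S(y)|\in\{0,2,n-2,n\}\quad\mbox{for every $y\in Y$ and every longest induced path.}
\end{equation}

Suppose $Y\neq T$. By connectedness, some $x\in Y\setminus T$ has a neighbor in $T$. By (\ref{sizes}) we may assume $S(x)=\{1,2\}$. Then $x,x_2,\ldots,x_{n-1}$ is another longest induced path. Since $Y$ spans the nondegenerate space $F$, there is $y\in Y$ with $\form y{x+x_1}=1$. Choose $S(y)$ so as not to contain $1$. The set attached to $y$ by the new path is $S(y)\cup\{1\}$. Applying (\ref{sizes}) to both paths gives $n=5$ and $|S(y)|=2$. The vector $x+x_1$ is orthogonal to every $x_i$, hence fixed by $\Sym_5$, so we may assume $S(y)=\{4,5\}$. Then $y\not\sim x_1$, so $y\sim x$. Now $x+y\in Y$ has the set $\{1,2,4,5\}$, contrary to (\ref{sizes}).

Thus $Y=T$. If $n=4$, then $x_1+x_3$ would be a nonzero vector in the radical of $F$. So $n\geq5$, and $S$ distinguishes the $t_{ij}$. Finally, $\{i,j\}\mapsto t_{ij}$ extends to a form-preserving linear map from the even-weight subspace of $\FF_2^n$ onto $F$, whose kernel must be the radical.
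\end{proof}

\subsection{The fibers}

\begin{prop}\label{fibers}
Suppose $Y\simeq X(R)$ with $R$ of type $A$ or $E$. Then $X\simeq2^m\times Y$ and $G(X)\simeq F^m\sd G(Y)$ for some $m\geq0$.
\end{prop}
\begin{proof}
Choose a point of $X$ above each simple root. The involutions of these points satisfy the Coxeter relations, so $W(R)$ acts on the space $X$ compatibly with $\pi$. By conjugation, the reflection in any root acts as $\sigma_b$ for some point $b$ above that root.

Let $M$ be the fiber above a simple root $\alpha$, and denote the chosen point of $M$ by $0$. The stabilizer of $\{\pm\alpha\}$ is generated by the reflections in $\alpha$ and in the roots orthogonal to $\alpha$. By (S1) it fixes $M$ pointwise. Hence $(u,w\alpha)\mapsto wu$, for $w\in W(R)$, is a well-defined bijection $M\times Y\to X$, under which $W(R)$ acts on the second factor only.

The group $W(R)$ is transitive on ordered pairs of adjacent points of $Y$. This is clear in type $A$ and follows from Witt's theorem in type $E$. So there is a single operation $+$ on $M$ such that
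\[
(u,x)\circ(v,y)=(u+v,x\circ y)\quad\mbox{whenever }x\sim y.
\]
It is commutative by (S1). We have $0+v=v$, because $\sigma_{(0,\alpha)}$ comes from $W(R)$. We have $u+(u+v)=v$ and $u+(v+t)=v+(u+t)$, because $\sigma_{(u,x)}$ and $\sigma_{(v,x)}$ are commuting involutions. Thus $M$ is an elementary abelian group $2^m$.

Regard $M\times Y$ as a spanning subset of $M\oplus F$, with $M$ as the radical. Then $G(X)$ is generated by transvections. Those of the points $(0,x)$ generate $G(Y)$. The products $\sigma_{(0,x)}\sigma_{(u,x)}$ are the maps $(v,y)\mapsto(v+\form xyu,\,y)$, and they generate the normal subgroup $M\otimes F\simeq F^m$, which meets $G(Y)$ trivially.
\end{proof}

\begin{note}
The list of reductions goes back to McLaughlin \cite{Mc} and Shult \cite{Sh}, and Proposition \ref{fibers} is a case of Hall's theorem \cite{Ha1}, \cite{Ha2}. The role of $E_6$ is known from Janssen \cite{Ja} and from Brown and Humphries \cite{BH}. The span of an $E_6$ subdiagram is also used in \cite{SSVZ}. See \cite{Se} and \cite{Cu} for later work. None of these results has been used above.
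\end{note}

\section{Classification of Realizable Groups}

We first bound the possible spaces, and then construct a VOA for each of them. A pair $(V,E)$ satisfying (I)--(III) is said to {\it realize} the space $E$.

\subsection{The possible spaces}

\begin{prop}\label{necessity}
Let $(V,E)$ satisfy {\rm(I)--(III)}. Every connected component $X$ of $E$ with more than one point is isomorphic to one of
\begin{equation}\label{spacelist}
X(R),\qquad 2\times X(R),\qquad N^-_8,\qquad N_8,\qquad N^+_{10}.
\end{equation}
\end{prop}
\begin{proof}
By Propositions \ref{withE6} and \ref{withoutE6}, the reduction $Y$ of $X$ occurs in the following table. We claim that it contains an induced $K_{r,r}$ with $r$ as shown.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c||c|c|c|c|}
\hline
Y&X(A_2)&X(A_{n-1}),\ n\geq5&N^-_{2n},\ N_{2n},\ n\geq3&N^+_{2n},\ n\geq4\\
\hline
r&1&2&2^{n-1}&2^{n-2}\\
\hline
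\end{array}
\]
In $X(A_2)$ take an edge, and in $X(A_{n-1})$ take $\{t_{12},t_{34}\}$ and $\{t_{13},t_{24}\}$. A form of minus type in dimension $2n$ has a plane with three nonsingular vectors $x,y,x+y$, orthogonal to a totally singular subspace $J$ of dimension $n-1$. There we take $x+J$ and $y+J$. The other cases follow from $N^-_{2n}\subset N_{2n}$ and $N^-_{2n-2}\subset N^+_{2n}$.

Let $\mu$ be the size of the fibers of $X\to Y$. The inverse image of our subgraph is an induced $K_{\mu r,\mu r}$, so $\mu r\leq8$ by Proposition \ref{bipartite}. If $r=8$, then $X=Y$ is $N^-_8$, $N_8$ or $N^+_{10}$. If $r\leq4$, then $Y$ is $X(R)$ with $R$ of type $A$ or $E$, and $X\simeq2^m\times Y$ by Proposition \ref{fibers}. Here $m\leq3$ for $A_2$, $m\leq2$ for the other systems of type $A$, and $m\leq1$ in type $E$. By (\ref{Dn}), all these spaces are in (\ref{spacelist}).
\end{proof}

Proposition \ref{fibers} and (\ref{Dn}) give the groups in Table \ref{groups}. For $n=3,4$, observe that $F=2^2$ and $F^m\sd\Sym_4\simeq F^{m+1}\sd\Sym_3$. Together with the groups of $N^-_8$, $N_8$ and $N^+_{10}$, these are precisely the groups (\ref{list}).

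\begin{table}[ht]
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
$R$&$A_{n-1}$&$D_n$&$E_6$&$E_7$&$E_8$\\
\hline
$G(X(R))$&$\Sym_n$&$F\sd\Sym_n$&$\Orth^-_6(2)$&$\Sp_6(2)$&$\Orth^+_8(2)$\\
\hline
$G(2\times X(R))$&$F\sd\Sym_n$&$F^2\sd\Sym_n$&$2^6\sd\Orth^-_6(2)$&$2^6\sd\Sp_6(2)$&$2^8\sd\Orth^+_8(2)$\\
\hline
\end{tabular}
\end{center}
\caption{The groups of the spaces attached to $R$}\label{groups}
\end{table}

\subsection{Realization of the spaces attached to root systems}\label{roots}

Let $R$ have rank $\ell$. We quote the following from \cite{FLM} and \cite{DLMN}; see also \cite[Sect.~2]{JLY2}. The VOA $V^+_{\sqrt2R}$ satisfies (I) and (II) and has central charge $\ell$. Its Griess algebra $B$ has dimension $\ell(\ell+1)/2+|R|/2$ and is spanned by the Ising vectors
\[
e_x=\tfrac18\alpha(-1)^2\vac-\tfrac{(-1)^u}4\bigl(e^{\sqrt2\alpha}+e^{-\sqrt2\alpha}\bigr),
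\qquad x=(u,\pm\alpha)\in2\times X(R).
\]
If $x\sim y$, then $(e_x|e_y)=1/32$ and $e_x\cdot e_y=\frac14(e_x+e_y-e_{x\circ y})$. For other pairs $x\neq y$, both products vanish.

Let $V(R)$ be the subVOA generated by $B$. For $x\sim y$, the vectors $e_y-e_{x\circ y}$ and $e_y+e_{x\circ y}-\frac14e_x$ are eigenvectors of $e_x$ with eigenvalues $1/2$ and $0$. So the eigenvalues of $e_x$ on $B$ are $0$, $1/2$ and $2$. By ($*$), $e_x$ is of $\sigma$-type on $V(R)$, and by Lemma \ref{pair}, {\it $V(R)$ realizes $2\times X(R)$}.

To pass to smaller spaces we use the next lemma. It extends the computation made in \cite[Sect.~4.2]{Ma} for $X(R)\subset2\times X(R)$.

\begin{lemma}\label{hyperplane}
Let $(V,E)$ satisfy {\rm(I)--(III)}, with $E$ connected of valency $k$. Let $E'$ be a closed connected subset of valency $k'$ which meets every line of $E$. Let $B'$ be its span and $V'$ the subalgebra of $V$ it generates, and put $\eta=\omega-\omega_{E'}$. Then $\eta\cdot B'=0$, and the eigenvalues of $\eta$ on $B/B'$ are among those of
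\begin{equation}\label{matrix}
\frac2{8+k'}\Bigl(\bigl(8+k'-\tfrac k2\bigr)I+A\Bigr),
\end{equation}
where $A$ is the adjacency matrix of $E\setminus E'$. If this matrix is invertible, then $B'$ is the kernel of $\eta$ on $B$, and $(V',E')$ satisfies {\rm(I)--(III)}.
\end{lemma}
\begin{proof}
By (\ref{omega}), $\eta$ is an idempotent with $\eta\cdot B'=0$. Let $f\in E\setminus E'$. Each of the $k/2$ lines through $f$ has exactly one point in $E'$, so
\[
4\sum_{e\in E'}e\cdot f\equiv\frac k2f-\sum_{g\in E\setminus E',\ g\sim f}g\pmod{B'}.
\]
This gives (\ref{matrix}) and the assertion on the kernel.

Put $L_n=\eta_{(n+1)}$ and let $e\in E'$. From $\eta\cdot e=0$ we get $(\eta|e)=0$ and $L_ne=0$ for $n\geq0$. Then $(L_{-1}e|L_{-1}e)=2(e|L_0e)=0$, so $L_{-1}e=0$ as well. Hence the modes of $\eta$ commute with those of $e$, and $L_n$ vanishes on $V'$ for $n\geq-1$. Thus $V'$ is a VOA with conformal vector $\omega_{E'}$ satisfying (I) and (II), and $V'_2$ lies in the kernel of $\eta$. When this kernel is $B'$, condition (III) follows.
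\end{proof}

Apply the lemma to $V(R)$, with $E=2\times X(R)$ and $E'=\{0\}\times X(R)$. Here $k=2k'$, and $A$ is the adjacency matrix of $X(R)$. The matrix $4I+A$ is positive semidefinite, being the Gram matrix of the tensors $\alpha\otimes\alpha$. Consequently,
\begin{equation}\label{gap}
\mbox{every eigenvalue of (\ref{matrix}) is at least }8/(8+k'),
\end{equation}
and {\it the subVOA $V'(R)$ generated by $E'$ realizes $X(R)$}.

\subsection{The remaining spaces and the classification}\label{remaining}

\begin{prop}\label{three}
The spaces $N^+_{10}$, $N_8$ and $N^-_8$ are realized by $V(E_8)$, by $V'(E_8)$ and by a subVOA of $V'(E_8)$, respectively.
\end{prop}
\begin{proof}
Keep the notation above, with $R=E_8$. Then $E'$ has $120$ points and valency $56$. By (\ref{omega}), $\eta$ has central charge $8-\frac{15}2=\frac12$. By (\ref{gap}), its nonzero eigenvalues on $B$ are at least $1/8$. So $\eta$ is an Ising vector of $\sigma$-type by ($*$). It is orthogonal to $E'$, hence is not one of the $240$ points of $E$.

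Let $\hat E$ be the set of all Ising vectors of $\sigma$-type in $V(E_8)$. It is connected, since $E$ is connected and spans $B$. Thus Proposition \ref{necessity} applies to $\hat E$. Its reduction contains an induced $E_6$, and so is not of type $A$: no point of $X(A_{n-1})$ has three mutually nonadjacent neighbors. Since $|\hat E|>240$, only $N_8$ and $N^+_{10}$ remain. Now $\omega_{\hat E}$ is twice the unity of $B$, so it equals $\omega$ and has central charge $8$. For $N_8$, formula (\ref{omega}) gives $4\cdot255/(8+128)=15/2$. Hence $\hat E\simeq N^+_{10}$.

For $x\in N^+_{10}$, the points other than $x$ that are not adjacent to $x$ map bijectively onto the nonzero vectors of $x^\perp/\langle x\rangle$. So the members of $\hat E$ orthogonal to $\eta$ form a closed set isomorphic to $N_8$. This set contains $E'$ and lies in the kernel $B'$ of $\eta$. Therefore $V'(E_8)$ realizes $N_8$.

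Finally, $N^-_8$ meets every line of $N_8$, because $q(x)+q(y)+q(x+y)=1$ on a line. It has $136$ points and valency $72$, and so is connected. Apply Lemma \ref{hyperplane} to $N^-_8\subset N_8$, with $k=128$ and $k'=72$. The matrix (\ref{matrix}) is $(16I+A)/40$. It is invertible, because $(8I+A)/32$ is a Gram matrix by Lemma \ref{pair}.
\end{proof}

\begin{note}
The extra Ising vector $\eta$ and the action of $\Orth^+_{10}(2)$ on $V^+_{\sqrt2E_8}$ are known from \cite{DLMN} and \cite{Gr}. Here the group is identified by Proposition \ref{necessity}.
\end{note}

We can now assemble the classification.

\begin{theorem}[Matsuo]\label{main}
The centerfree 3-transposition groups that are $(1/2,1/2)$-realizable under {\rm(I)--(III)} are exactly the direct products of finitely many groups from the list {\rm(\ref{list})}.
\end{theorem}
\begin{proof}
Let $(V,E)$ satisfy (I)--(III). Since $E$ generates $V$, the group generated by the $\sigma_e$ acts faithfully on $E$. Each $\sigma_e$ moves only points in the component of $e$. So the group is the direct product of the groups $G(X)$ over the components $X$ of $E$. An isolated point contributes the trivial group, and the other factors are in (\ref{list}) by Proposition \ref{necessity} and Table \ref{groups}.

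Conversely, every space in (\ref{spacelist}) was realized in Sect.~\ref{roots} or in Proposition \ref{three}. If $(V^1,E^1)$ and $(V^2,E^2)$ satisfy (I)--(III), then so does $V^1\otimes V^2$ with the set $(E^1\otimes\vac)\cup(\vac\otimes E^2)$, and its group is the direct product. The empty product is realized by $L(1/2,0)$.
\end{proof}

\section{A Complement}

The proof of Theorem \ref{main} is complete. We add the answer for the other convention of Note \ref{convention}.

\subsection{The set of all Ising vectors}\label{full}

The following agrees with the enumeration of Ising vectors in \cite{LSY} and with the list in \cite[Theorem 1]{JLY2}.

\begin{prop}
If $E$ is required to consist of all Ising vectors of $\sigma$-type, then Theorem \ref{main} holds with $\Orth^+_8(2)$ and $2^8\sd\Orth^+_8(2)$ deleted from {\rm(\ref{list})}.
\end{prop}
\begin{proof}
By Lemma \ref{pair} and (I), the span of a component $X$ of $E$ is a direct summand of the algebra $B$, and it is determined, with its form, by the space $X$. If $X$ is $X(E_8)$ or $2\times X(E_8)$, then by Proposition \ref{three} this span contains an Ising vector outside $X$ without the eigenvalue $1/16$. It is of $\sigma$-type by ($*$), so $E$ is not the full set.

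Now let $(V,E)$ realize any other space in (\ref{spacelist}), and let $\hat E\supset E$ be the full set. It is connected, so it is also in (\ref{spacelist}). The central charge $c$ in (\ref{omega}) and the dimension $d$ of the span depend only on the space, and they are the same for $E$ and $\hat E$. For $2\times X(R)$ we have $c=\ell$ and $d=\ell(\ell+1)/2+|R|/2$, which together determine $R$. By (\ref{Dn}) this covers $X(A_3)$ and $X(D_n)$. For $X(A_\ell)$ with $\ell\neq3$, $X(E_6)$, $X(E_7)$, $X(E_8)$ and $N^-_8$, the values of $c$ are
\[
\ell-2+\frac6{\ell+3},\qquad\frac{36}7,\qquad\frac{63}{10},\qquad\frac{15}2,\qquad\frac{34}5.
\]
None is an integer. They are distinct except for $X(A_9)$ and $X(E_8)$, where $d=45$ and $120$, the Gram matrices being nonsingular. So the only distinct spaces with equal $(c,d)$ are $X(E_8)\subset N_8$ and $2\times X(E_8)\subset N^+_{10}$. Hence $\hat E=E$.

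It remains to see that tensor products create no new Ising vectors. The Griess algebra of $V^1\otimes V^2$ is the direct sum of the two Griess algebras. If $f=f_1+f_2$ is an Ising vector in it, then $f\cdot f_i=2f_i$. The $2$-eigenspace of $f$ is $\RR f$, so $f_1=0$ or $f_2=0$.
\end{proof}

\end{document}
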